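\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\newtheorem{CorA}[ThA]{Corollary}
\newtheorem{PropA}[ThA]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\El}{\mathbb E^{\log}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mob}{\boldsymbol\mu}
\newcommand{\bfu}{\boldsymbol u}
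\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Emp}{Emp}

\begin{document}

\title[AOP for totally ergodic automorphisms of zero entropy]
{Asymptotic orthogonality of powers for totally ergodic automorphisms of zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an automorphism $T$ is totally ergodic and has zero entropy if and only if it has asymptotically orthogonal powers (AOP) along an infinite set of primes. In that case, for each prime $p$, the joinings of $T^p$ and $T^q$ tend to the product measure as $q\to\infty$ along a set of primes of density one.

We also prove that the K\'atai--Bourgain--Sarnak--Ziegler criterion, averaged logarithmically over the integers and over all primes, holds for every orbit in every uniquely ergodic model of such an automorphism. This too characterizes the class. In each such model:

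(i) for every point $x$, the sequence $(T^nx,T^{p_1n}x,\dots,T^{p_kn}x)$ is nearly equidistributed in logarithmic average, for most tuples of primes;

(ii) logarithmic orthogonality on typical short intervals holds for a large class of arithmetic functions which need not be multiplicative.

With ordinary averages, the corresponding bilinear estimate fails in a model of the horocycle flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mob$ be the M\"obius function. Sarnak \cite{Sa} conjectured that
\[
\frac1N\sum_{n\le N}f(T^nx)\mob(n)\longrightarrow0
\]
whenever $T$ is a homeomorphism of zero topological entropy of a compact metric space $X$, $f\in C(X)$ and $x\in X$. Many of the known cases, see \cite{FKL}, rest on the criterion of K\'atai \cite{Ka} and Bourgain, Sarnak and Ziegler \cite{BSZ}. This criterion removes $\mob$ from the problem. It asks only that the correlations
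\begin{equation}\label{eq:kbsz}
\frac1N\sum_{n\le N}f(T^{pn}x)\ov{f(T^{qn}x)}
\end{equation}
be small for different primes $p,q$, and it is enough that they be small on average. Throughout the paper, $p$ and $q$ denote primes.

The ergodic form of the criterion was introduced in \cite{ALR}. For an automorphism $T$ of a standard probability space $(X,\mu)$ and for $f,g$ in the space $L^2_0(\mu)$ of zero mean functions, put
\[
d_{f,g}(p,q)=\sup_{\rho\in J(T^p,T^q)}\Big|\int f\ot g\,d\rho\Big|,
\]
where $J(T^p,T^q)$ is the set of joinings. We say that $T$ has \emph{asymptotically orthogonal powers} (AOP) \emph{along} an infinite set $\cQ$ of primes if, for all $f,g\in L_0^2(\mu)$, we have $d_{f,g}(p,q)\to0$ as $p\neq q$ tend to infinity in $\cQ$. The AOP property of \cite{ALR} is the case in which $\cQ$ consists of all primes. It holds for totally ergodic automorphisms with quasi-discrete spectrum \cite{ALR}. Flaminio, Fr\k aczek, Ku\l aga-Przymus and Lema\'nczyk \cite{FFKL} proved it for ergodic affine unipotent maps of nilmanifolds, and asked whether total ergodicity is enough for distal systems. Conversely, AOP forces total ergodicity and zero entropy, but these two conditions are not sufficient: horocycle flows do not have AOP \cite[Section~5]{ALR}.

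So far, AOP and the smallness of \eqref{eq:kbsz} have been checked class by class, using algebraic, spectral or combinatorial information on the system. We show that, once averaging is allowed, the two necessary conditions are all that is needed.

\begin{ThA}\label{ThA}
For an automorphism $T$ of a standard probability space $(X,\mu)$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $T$ is totally ergodic and has zero entropy;
\item[(ii)] there is a set $\cQ$ of primes, of relative density one, such that
\[
\lim_{q\to\infty,\ q\in\cQ}d_{f,g}(p,q)=0
\]
for every prime $p$ and all $f,g\in L^2_0(\mu)$;
\item[(iii)] $T$ has AOP along some infinite set of primes.
\end{itemize}
\end{ThA}

The set in (iii) may have to be thin. For a horocycle flow, the argument of \cite{ALR} rules out every set containing pairs $p\neq q$ with $q/p\to1$, hence every set whose reciprocals have infinite sum.

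Theorem~\ref{ThA} does not say how large $q$ must be in terms of $p$, so it does not control an average over all pairs of primes. Our main result does so for the correlations along orbits. We use the logarithmic averages
\[
\El_{n\le N}a(n)=\frac{\sum_{n\le N}a(n)/n}{\sum_{n\le N}1/n},\qquad
\El_{p\le P}a(p)=\frac1{L_P}\sum_{p\le P}\frac{a(p)}p,\qquad L_P=\sum_{p\le P}\frac1p.
\]
Let $\D$ be the closed unit disc. For a bounded sequence $F$, set
\[
\Delta_{P,N}(F)=\sup_{\beta:\N\to\D}\ \El_{p\le P}\big|\El_{n\le N}F(pn)\beta(n)\big|.
\]
This is the largest normalized bilinear, or type~II, sum of $F(pn)$ with arbitrary coefficients bounded by $1$. Taking $\beta(n)=\ov{F(qn)}$, we see that for $|F|\le1$
\[
\El_{p\le P}\El_{q\le P}\big|\El_{n\le N}F(pn)\ov{F(qn)}\big|\le\Delta_{P,N}(F).
\]
We say that $f\in C(X)$ \emph{satisfies the logarithmic criterion} if
\begin{equation}\label{eq:crit}
\lim_{P\to\infty}\ \limsup_{N\to\infty}\ \sup_{x\in X}\ \Delta_{P,N}\big((f(T^nx))_{n\ge1}\big)=0.
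\end{equation}
An eigenfunction will be called \emph{rational} if its eigenvalue is a root of unity. In particular, constants are rational eigenfunctions.

\begin{ThA}\label{ThB}
Let $T$ be a homeomorphism of zero topological entropy of a compact metric space $X$. Assume that the eigenvalues of all ergodic measures of $T$ lie in one countable set. Then $f\in C(X)$ satisfies the logarithmic criterion if and only if, for each ergodic measure, $f$ is orthogonal to all rational eigenfunctions.
\end{ThA}

The assumption on eigenvalues holds whenever $T$ has at most countably many ergodic measures. A version for a single sequence is given in Remark~\ref{r:single}. For the criterion in this form, we can now say exactly which ergodic properties make it valid in all models.

\begin{CorA}\label{CorC}
An ergodic automorphism is totally ergodic and has zero entropy if and only if, in each of its uniquely ergodic models, every continuous function of zero mean satisfies the logarithmic criterion.
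\end{CorA}

Since $\beta$ is arbitrary, we also obtain a multiple ergodic theorem which holds at every point.

\begin{CorA}\label{CorD}
Let $(X,T)$ be uniquely ergodic, and suppose that its invariant measure $\mu$ is totally ergodic and has zero entropy. Then, for all $f_0,\dots,f_k\in C(X)$, the quantity
\[
\limsup_{N\to\infty}\ \sup_{x\in X}\ \El_{p_1\le P}\cdots\El_{p_k\le P}
\Big|\El_{n\le N}f_0(T^nx)\prod_{j=1}^kf_j(T^{p_jn}x)-\prod_{j=0}^k\int f_j\,d\mu\Big|
\]
tends to zero as $P\to\infty$.
\end{CorA}

Say that $\bfu:\N\to\D$ has \emph{few dilates} if for each $\eps>0$ there is a finite set $\cB$ of sequences $\N\to\D$ such that, for all but finitely many $p$,
\begin{equation}\label{eq:few}
\min_{\beta\in\cB}\ \limsup_{N\to\infty}\ \El_{n\le N}|\bfu(pn)-\beta(n)|<\eps.
\end{equation}
For example, let $\Omega(n)$ be the number of prime factors of $n$ and $P^+(n)$ the largest one. If $v:\N\to\D$ is multiplicative and $g$ is \emph{any} function with values in $\D$, then $\bfu(n)=v(n)\,g(\Omega(n),P^+(n))$ has few dilates. Indeed, $\bfu(pn)=v(p)v(n)\,g(\Omega(n)+1,P^+(n))$ outside a set of density $1/p$.

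\begin{CorA}\label{CorE}
Let $T$ be as in Theorem~\ref{ThB}, and let $f\in C(X)$ satisfy its equivalent conditions. If $\bfu$ has few dilates, then
\[
\lim_{H\to\infty}\ \limsup_{N\to\infty}\ \El_{m\le N}\ \sup_{x\in X}
\Big|\frac1H\sum_{0\le h<H}f(T^hx)\bfu(m+h)\Big|=0.
\]
\end{CorA}

To obtain orthogonality with ordinary averages from K\'atai's argument, one needs cancellation in bilinear sums over the range $pn\le N$. The analogue of Theorem~\ref{ThB} for these sums is false.

\begin{PropA}\label{PropF}
There are a uniquely ergodic model $(Y,R)$ of the time-one map of a horocycle flow, a point $y\in Y$, a function $f\in C(Y)$ of zero mean and $c>0$ such that, for every $P\ge2$,
\[
\limsup_{N\to\infty}\ \sup_{\beta:\N\to\D}\ \El_{p\le P}
\Big|\frac pN\sum_{n\le N/p}f(R^{pn}y)\beta(n)\Big|\ge c.
\]
\end{PropA}

The closest earlier work is that of Frantzikinakis and Host \cite{FH1,FH2}. They proved the logarithmic Sarnak conjecture for systems with countably many ergodic measures, and the logarithmic orthogonality of totally ergodic deterministic sequences of zero mean to bounded multiplicative functions and to products of their shifts. For short intervals see \cite{GLR}, and for countability assumptions on the eigenvalues see \cite{HTX}. These arguments study the Furstenberg systems of the multiplicative function, and do not estimate \eqref{eq:kbsz}. For multiplicative $\bfu$, Corollary~\ref{CorE} is essentially known from these papers, and we claim no new case of Sarnak's conjecture. What Theorem~\ref{ThB} adds is that the cancellation is a property of the dynamical sequence alone, valid against arbitrary bilinear coefficients.

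We use three tools from earlier work. They are the structure and disjointness theorems of \cite{FH1}, the Gowers uniformity of the primes in the form given in \cite{FHK}, and Tao's entropy decrement argument \cite{Ta}. Theorem~\ref{ThA} comes from the first of these by convexity. The main new step towards Theorem~\ref{ThB} is Lemma~\ref{l:move}, which bounds $\Delta_{P,N}(F)$ by correlations of $F(n)$ with $\gamma(pn)$ for an auxiliary sequence $\gamma$. The deterministic sequence is then no longer dilated, so its zero entropy can be used on blocks whose length does not depend on $p$. Nothing is known about $\gamma$, which changes with $P$ and $N$. The second step, Lemma~\ref{l:closed}, makes the structure theorem available in spite of this. The appendix contains a proof of the entropy decrement inequality in the uniform form that we need.

\section{On joinings of stationary processes}

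\subsection{Notation}
For fixed $d\in\N$ we have, as $N\to\infty$ and uniformly in $a:\N\to\D$,
\begin{equation}\label{eq:dil}
\El_{n\le N}\,d\,\one_{d\mid n}\,a(n)=\El_{n\le N}\,a(dn)+o(1).
\end{equation}
The function
\[
w_P(n)=\El_{p\le P}\,p\,\one_{p\mid n}=\frac1{L_P}\#\{p\le P:p\mid n\}
\]
is periodic, and over a period the events $p\mid n$ are independent. This gives the Tur\'an--Kubilius bound
\begin{equation}\label{eq:TK}
\lim_{N\to\infty}\frac1N\sum_{n\le N}|w_P(n)-1|^2=\lim_{N\to\infty}\El_{n\le N}|w_P(n)-1|^2\le\frac1{L_P}.
\end{equation}

Let $S$ be the shift on $\D^\Z$, and let $\cM$ be the compact set of $S$-invariant Borel probability measures, with the weak topology. For $d\in\N$, put $\tau_d(\omega)=(\omega_{dj})_{j\in\Z}$. The \emph{dilate} of $\nu\in\cM$ by $d$ is $\nu^{(d)}=(\tau_d)_*\nu\in\cM$. The map $\nu\mapsto\nu^{(d)}$ is continuous and affine, and $(\nu^{(d)})^{(d')}=\nu^{(dd')}$.

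A sequence $F:\N\to\D$ is extended by zero to a point of $\D^\Z$, and we write
\[
\Emp_N(F)=\El_{n\le N}\,\delta_{S^nF}.
\]
If $N_i\to\infty$, then all limit points of $\Emp_{N_i}(F_i)$ belong to $\cM$, whatever the sequences $F_i$ are.

\subsection{A correlation functional}
Let $\rho$ be an $S\times S$-invariant probability measure on $\D^\Z\times\D^\Z$, and let $\mathcal I$ be the $\sigma$-algebra of invariant sets. Put
\[
\mathrm c(\rho)=\big\|\E_\rho(\omega_0\omega'_0\mid\mathcal I)\big\|_{L^1(\rho)}\ \ge\ \Big|\int\omega_0\omega_0'\,d\rho\Big|.
\]
By the mean ergodic theorem, and since conditional expectation is a contraction,
\begin{equation}\label{eq:c}
\mathrm c(\rho)=\lim_{H\to\infty}\int\Big|\frac1H\sum_{j=1}^H\omega_j\omega'_j\Big|\,d\rho
=\inf_{H\ge1}\int\Big|\frac1H\sum_{j=1}^H\omega_j\omega'_j\Big|\,d\rho.
\end{equation}
For $\kappa,\nu\in\cM$, let $\cor(\kappa,\nu)$ be the supremum of $\mathrm c(\rho)$ over the joinings $\rho$ of $\kappa$ and $\nu$.

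\begin{Lemma}\label{l:cor}
The function $\cor$ is upper semicontinuous on $\cM\times\cM$, and it is concave in its second variable.
\end{Lemma}

\begin{proof}
The first formula in \eqref{eq:c} shows that $\mathrm c$ is affine. A convex combination of joinings of $\kappa$ with measures $\nu_i$ is a joining of $\kappa$ with the same combination of the $\nu_i$. This proves concavity. The second formula shows that $\mathrm c$ is upper semicontinuous. If $\kappa_i\to\kappa$ and $\nu_i\to\nu$, then any sequence of joinings of $\kappa_i$ and $\nu_i$ has a subsequence converging to a joining of $\kappa$ and $\nu$. Hence $\limsup_i\cor(\kappa_i,\nu_i)\le\cor(\kappa,\nu)$.
\end{proof}

\subsection{Progressions with prime steps}
For every $\nu\in\cM$, the limit
\[
\widetilde\nu=\lim_{Q\to\infty}\frac1{\pi(Q)}\sum_{q\le Q}\nu^{(q)}
\]
exists, by the convergence of multiple ergodic averages along primes \cite{WZ,FHK}. By partial summation, $\widetilde\nu$ is also the limit of $\El_{q\le Q}\nu^{(q)}$. The system $(\D^\Z,\widetilde\nu,S)$ is a factor of what \cite{FH1} calls the system of arithmetic progressions with prime steps associated with $(\D^\Z,\nu,S)$. We shall use the following results.

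\begin{Th}[Frantzikinakis and Host, {\cite[Theorems 3.10, 3.11 and Proposition 3.12]{FH1}}]\label{t:FH}
\leavevmode
\begin{itemize}
\item[(a)] For every $\nu\in\cM$, the system $(\D^\Z,\widetilde\nu,S)$ is a factor of a system with two properties. All its eigenvalues are roots of unity. Almost every ergodic component is isomorphic to the product of an infinite-step nilsystem and a Bernoulli system, either of which may be trivial.
\item[(b)] Let $(X,\kappa,T)$ be ergodic with zero entropy, and let $(Y,\lambda,R)$ be an ergodic product as in \textup{(a)}. Suppose that all their common eigenvalues are roots of unity. If $g\in L^\infty(\lambda)$ is orthogonal to all rational eigenfunctions, then $\int f\ot g\,d\rho=0$ for every $f\in L^\infty(\kappa)$ and every joining $\rho$.
\end{itemize}
\end{Th}

\begin{Def}\label{d:adm}
A measure $\kappa\in\cM$ is \emph{admissible} if there is a countable set $\Sigma$ such that, for almost every ergodic component of $\kappa$, the entropy is zero, the eigenvalues lie in $\Sigma$, and $\omega_0$ is orthogonal to all rational eigenfunctions.
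\end{Def}

\begin{Prop}\label{p:zero}
If $\kappa$ is admissible, then $\cor(\kappa,\widetilde\nu)=0$ for every $\nu\in\cM$.
\end{Prop}

\begin{proof}
Let $(Y,\lambda,R)$ be the extension of $\widetilde\nu$ given by Theorem~\ref{t:FH}(a), and let $g$ be the lift to $Y$ of the zeroth coordinate. A joining $\rho$ of $\kappa$ and $\widetilde\nu$ lifts to a joining of $\kappa$ and $\lambda$. Write the ergodic decomposition of this lift as $\int\rho_z\,dz$. The marginals $\kappa_z$ and $\lambda_z$ of $\rho_z$ give the ergodic decompositions of $\kappa$ and $\lambda$, and \eqref{eq:c} shows that
\[
\mathrm c(\rho)=\int\Big|\int\omega_0\ot g\,d\rho_z\Big|\,dz.
\]

Choose a countable family of bounded functions $\varphi$ on $Y$ which is dense in every $L^2(\lambda_z)$. The spectral measure of $\varphi$ for $\lambda$ is the integral of its spectral measures for the $\lambda_z$. If $\alpha\in\Sigma$ is not a root of unity, then the former has no atom at $\alpha$. Hence $\alpha$ is an eigenvalue of $\lambda_z$ only for a null set of $z$. As $\Sigma$ is countable, Theorem~\ref{t:FH}(b) applies to $\kappa_z$ and $\lambda_z$ for almost every $z$.

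Fix such a $z$. Let $g_1$ be the conditional expectation of $g$ on the factor of $\lambda_z$ generated by the rational eigenfunctions. Then $\int\omega_0\ot(g-g_1)\,d\rho_z=0$. The spectral measure of $\ov{g_1}$ is carried by the roots of unity, and that of $\omega_0$ gives them no mass. Thus also $\int\omega_0\ot g_1\,d\rho_z=0$, and $\mathrm c(\rho)=0$.
\end{proof}

\section{AOP for automorphisms of zero entropy}

Proposition~\ref{p:zero} concerns an average of dilates. Concavity turns it into a statement about all joinings with the individual dilates.

\begin{Prop}\label{p:powers}
If $\kappa$ is admissible and $\nu\in\cM$, then
\[
\lim_{Q\to\infty}\frac1{\pi(Q)}\sum_{q\le Q}\cor(\kappa,\nu^{(q)})=0.
\]
\end{Prop}

\begin{proof}
By Lemma~\ref{l:cor}, the average is at most $\cor\big(\kappa,\pi(Q)^{-1}\sum_{q\le Q}\nu^{(q)}\big)$, and the upper limit of this is at most $\cor(\kappa,\widetilde\nu)=0$.
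\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
(i)$\Rightarrow$(ii). Fix $p$, and suppose first that $f,g\in L^2_0(\mu)$ are bounded by $1$. Let $\kappa$ be the law of $(f\circ T^{pj})_{j\in\Z}$ and $\nu$ the law of $(g\circ T^j)_{j\in\Z}$. The automorphism $T^p$ is ergodic, has zero entropy, and its rational eigenfunctions are constant. Hence $\kappa$ is admissible. Every joining of $T^p$ and $T^q$ projects to a joining of $\kappa$ and $\nu^{(q)}$, so $d_{f,g}(p,q)\le\cor(\kappa,\nu^{(q)})$. By Proposition~\ref{p:powers},
\begin{equation}\label{eq:mean}
\lim_{Q\to\infty}\frac1{\pi(Q)}\sum_{q\le Q}d_{f,g}(p,q)=0.
\end{equation}
Since $d_{f,g}(p,q)$ is a seminorm in each of $f$ and $g$, and is at most $\|f\|_2\|g\|_2$, this extends to all $f,g\in L^2_0(\mu)$.

Let $(f_k)_{k\ge1}$ be dense in the unit ball of $L^2_0(\mu)$, and put
\[
d(p,q)=\sum_{k,l\ge1}2^{-k-l}d_{f_k,f_l}(p,q),\qquad D(q)=\sum_p2^{-p}d(p,q).
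\]
By \eqref{eq:mean}, the bounded nonnegative function $D$ has mean zero over the primes. It therefore tends to zero along a set $\cQ$ of relative density one, and this set satisfies (ii).

(ii)$\Rightarrow$(iii). Choose $q_1<q_2<\cdots$ in $\cQ$ so that $d(q_i,q_j)<1/j$ whenever $i<j$. As $d$ is symmetric, $T$ has AOP along $\{q_1,q_2,\dots\}$.

(iii)$\Rightarrow$(i). We argue as in \cite[Section~5]{ALR}. Suppose that $0\ne f\in L^2_0(\mu)$ and that the processes $(f\circ T^{pj})_j$ and $(f\circ T^{qj})_j$ have the same law. They define a common factor of $T^p$ and $T^q$, and the relatively independent joining over this factor gives $d_{f,\ov f}(p,q)\ge\|f\|_2^2$.

If $T$ is not totally ergodic, take $0\neq f\in L^2_0(\mu)$ with $f\circ T=\zeta f$ and $\zeta^m=1$. The two laws agree when $p\equiv q\pmod m$, and every infinite set of primes contains arbitrarily large such pairs $p\ne q$. If $T$ is ergodic with positive entropy, Sinai's factor theorem gives $0\neq f\in L^2_0(\mu)$ for which the functions $f\circ T^j$ are independent. The two laws then agree for all $p,q$. In both cases (iii) fails.
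\end{proof}

\section{The logarithmic criterion for deterministic sequences}

\subsection{Dilates of varying processes}
A \emph{test function of length $k$} is a function $\Psi(\omega)=\prod_{j=1}^kg_j(\omega_j)$ with continuous $g_j:\D\to\D$. The integrals of test functions determine a measure in $\cM$. Let $\Lambda'(d)=\log d$ if $d$ is prime, and $\Lambda'(d)=0$ otherwise. With $\varphi$ denoting Euler's function, let
\[
\theta_W(d)=\frac W{\varphi(W)}\one_{(d,W)=1}.
\]

\begin{Th}[\cite{FHK}]\label{t:FHK}
For every $k\in\N$ and $\eps>0$ there are $W\in\N$ and $t_0$ such that
\[
\Big|\frac1t\sum_{d\le t}\big(\Lambda'(d)-\theta_W(d)\big)\int\Psi\,d\nu^{(d)}\Big|\le\eps
\]
for all $t\ge t_0$, all $\nu\in\cM$ and all test functions $\Psi$ of length $k$.
\end{Th}

This is \cite[Proposition~3.6]{FHK}, summed over the reduced residue classes modulo $W$. The uniformity in $\nu$ and $\Psi$ comes from \cite[Lemma~3.5]{FHK}, which bounds the sum over each class by a Gowers norm of the weight, plus an error depending only on the weight. That norm is small by the theorems of Green, Tao and Ziegler \cite{GT1,GT2,GTZ}.

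\begin{Lemma}\label{l:closed}
Let $P_i\to\infty$ and $\nu_i\in\cM$. If $\El_{p\le P_i}\nu_i^{(p)}\to\lambda$, then $\widetilde\lambda=\lambda$.
\end{Lemma}

\begin{proof}
Fix a test function $\Psi$ and $\eps>0$. Take $W$ from Theorem~\ref{t:FHK}, and write $\theta=\theta_W$ and $\phi_i(d)=\int\Psi\,d\nu_i^{(d)}$. Below, $o(1)$ refers to $i\to\infty$. For a sequence $a$, put
\[
\cA_i(a)=\frac1{L_{P_i}}\int_2^{P_i}\Big(\frac1t\sum_{d\le t}a(d)\Big)\frac{dt}{t\log t}.
\]
By Mertens' theorem, $\cA_i(1)\to1$. Partial summation and Chebyshev's bound give
\[
\El_{p\le P_i}a(p)=\cA_i(\Lambda'a)+O(1/L_{P_i})\qquad\text{for }|a|\le1.
\]

Fix $r\in\N$ coprime to $W$. Applying Theorem~\ref{t:FHK} to the measures $\nu_i^{(r)}$, we get
\[
\El_{p\le P_i}\phi_i(rp)=\cA_i\big(\theta\cdot\phi_i(r\,\cdot)\big)+O(\eps)+o(1).
\]
The left side tends to $\int\Psi\,d\lambda^{(r)}$. Since $\theta(rd)=\theta(d)$, we have
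\[
\frac1t\sum_{d\le t}\theta(d)\phi_i(rd)=\frac1{rt}\sum_{n\le rt}r\,\one_{r\mid n}\,\theta(n)\phi_i(n),
\]
and both sides are bounded by $W$. The image under $t\mapsto rt$ of the measure $dt/(t\log t)$ on $[2,P_i]$ differs from this measure by $O_r(1)$ in total variation. Therefore
\begin{equation}\label{eq:lambdar}
\int\Psi\,d\lambda^{(r)}=\cA_i\big(r\,\one_{r\N}\,\theta\phi_i\big)+O(\eps)+o(1),
\end{equation}
with an absolute implied constant.

Now fix $Q$. Average \eqref{eq:lambdar} logarithmically over the primes $r=q\le Q$, and subtract the case $r=1$. The primes dividing $W$ cause an error $O(W/L_Q)$. By \eqref{eq:TK},
\begin{align*}
\Big|\El_{q\le Q}\int\Psi\,d\lambda^{(q)}-\int\Psi\,d\lambda\Big|
&\le\limsup_{i\to\infty}\big|\cA_i\big((w_Q-1)\theta\phi_i\big)\big|+O(\eps+W/L_Q)\\
&\le WL_Q^{-1/2}+O(\eps+W/L_Q).
\end{align*}
Letting $Q\to\infty$ and then $\eps\to0$, we obtain $\int\Psi\,d\widetilde\lambda=\int\Psi\,d\lambda$.
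\end{proof}

\subsection{Dilates of arbitrary sequences}
For $P\ge2$, let $\cD_P\subset\cM$ be the set of all limits
\begin{equation}\label{eq:DP}
\lim_{l\to\infty}\El_{p\le P}\Emp_{N_l}(\tau_p\gamma_l),\qquad N_l\to\infty,\quad\gamma_l:\N\to\D.
\end{equation}

\begin{Prop}\label{p:eta}
Let $\cK\subset\cM$ be a nonempty compact set of admissible measures. Then
\[
\eta_\cK(P):=\sup\{\cor(\kappa,\lambda):\kappa\in\cK,\ \lambda\in\cD_P\}\longrightarrow0\qquad\text{as }P\to\infty.
\]
\end{Prop}

\begin{proof}
Let $\lambda\in\cD_P$ be given by \eqref{eq:DP}, and let $Z_P=\prod_{p\le P}\Z/p\Z$. Consider the logarithmic distribution, for $n\le N_l$, of the point
\[
\big(S^n\gamma_l,\ (n\bmod p)_{p\le P}\big)\in\D^\Z\times Z_P.
\]
Along a subsequence it converges to a measure $m$ invariant under $(\omega,r)\mapsto(S\omega,r+1)$. Let $\nu\in\cM$ be the first marginal of $m$. Since $S^n\tau_p=\tau_pS^{pn}$, formula \eqref{eq:dil} gives, for every test function $\Psi$ of length $k$,
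\[
\int\Psi\,d\lambda-\El_{p\le P}\int\Psi\,d\nu^{(p)}=\El_{p\le P}\int(p\,\one_{r_p=0}-1)\,\Psi(\tau_p\omega)\,dm.
\]
Given $\eps>0$, approximate $\Psi$ uniformly within $\eps$ by a function of the form considered in Lemma~\ref{l:entropy}, with an alphabet of size $s=s(\Psi,\eps)$. This changes each integral on the right by at most $2\eps$. That lemma and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:close}
\Big|\int\Psi\,d\lambda-\El_{p\le P}\int\Psi\,d\nu^{(p)}\Big|\le2\eps+\Big(\frac{4(k+1)\log s}{L_P}\Big)^{1/2}.
\end{equation}

Suppose that the proposition is false. Then there are $\eta>0$, $P_i\to\infty$, $\kappa_i\in\cK$ and $\lambda_i\in\cD_{P_i}$ with $\cor(\kappa_i,\lambda_i)\ge\eta$. We may assume that $\kappa_i\to\kappa\in\cK$ and $\lambda_i\to\lambda$. Let $\nu_i$ be associated with $\lambda_i$ as above. By \eqref{eq:close}, $\El_{p\le P_i}\nu_i^{(p)}\to\lambda$, so $\lambda=\widetilde\lambda$ by Lemma~\ref{l:closed}. Proposition~\ref{p:zero} now gives $\cor(\kappa,\lambda)=0$, while Lemma~\ref{l:cor} gives $\cor(\kappa,\lambda)\ge\eta$.
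\end{proof}

\subsection{Moving the dilation to the other sequence}
Multiplication by one prime commutes with division by another. As a result, the operator which averages a sequence over its prime dilates nearly commutes with its adjoint. The next lemma uses this observation.

\begin{Lemma}\label{l:move}
Fix $P$ with $L_P\ge1$. For every $F:\N\to\D$ and every $N$ there is $\gamma:\N\to\D$ such that
\[
\Delta_{P,N}(F)^2\le\El_{p\le P}\big|\El_{n\le N}F(n)\gamma(pn)\big|+3L_P^{-1/2}+o(1),
\]
where $o(1)$ tends to zero as $N\to\infty$, uniformly in $F$.
\end{Lemma}

\begin{proof}
Write $L=L_P$, $w=w_P$ and $\E=\El_{n\le N}$. All primes below are at most $P$. The supremum defining $\Delta_{P,N}(F)$ is attained at some $\beta$. So there are numbers $\alpha_p$ of modulus one such that
\[
\Delta_{P,N}(F)=\E\,A(n)\beta(n),\qquad\text{where }A(n)=\frac1L\sum_p\frac{\alpha_p}pF(pn).
\]
In particular, $\Delta_{P,N}(F)^2\le\E|A|^2$. Put
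\[
B(n)=\frac1L\sum_{q\mid n}\ov{\alpha_q}\,F(n/q).
\]
Expanding the squares, we have
\begin{align*}
\E|A|^2&=\frac1{L^2}\sum_{p,q}\alpha_p\ov{\alpha_q}\ \frac1{pq}\,\E\,F(pn)\ov{F(qn)},\\
\E|B|^2&=\frac1{L^2}\sum_{p,q}\alpha_p\ov{\alpha_q}\ \E\,\one_{p\mid n}\one_{q\mid n}\,F(n/q)\ov{F(n/p)}.
\end{align*}
For $p\ne q$, the corresponding terms of the two sums differ by $o(1)$, by \eqref{eq:dil} with $d=pq$. The terms with $p=q$ contribute at most $L^{-2}$ to the first line, and they are nonnegative in the second. Hence
\begin{equation}\label{eq:normal}
\E|A|^2\le\E|B|^2+L^{-2}+o(1).
\end{equation}

Set $\gamma=\ov B/\max(1,|B|)$. Since $|B|\le w$,
\[
0\le|B|^2-B\gamma=|B|\max(|B|-1,0)\le|w-1|+|w-1|^2.
\]
By \eqref{eq:TK}, it follows that $\E|B|^2\le\E\,B\gamma+L^{-1/2}+L^{-1}+o(1)$. Finally, \eqref{eq:dil} with $d=q$ gives
\[
\E\,B\gamma=\frac1L\sum_q\frac{\ov{\alpha_q}}q\,\E\,F(n)\gamma(qn)+o(1).
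\]
Together with \eqref{eq:normal}, this proves the lemma.
\end{proof}

\begin{Th}\label{t:main}
Let $\cK\subset\cM$ be a compact set of admissible measures. Let $F_i:\N\to\D$ and $N_i\to\infty$ be such that all limit points of $\Emp_{N_i}(F_i)$ belong to $\cK$. Then, whenever $L_P\ge1$,
\[
\limsup_{i\to\infty}\Delta_{P,N_i}(F_i)^2\le\eta_\cK(P)+3L_P^{-1/2}.
\]
The right side depends only on $\cK$ and $P$, and tends to zero as $P\to\infty$.
\end{Th}

\begin{proof}
Let $\gamma_i$ be given by Lemma~\ref{l:move} for $F_i$ and $N_i$. Pass to a subsequence which realizes the upper limit and along which the limits
\[
\rho_p=\lim_{i\to\infty}\El_{n\le N_i}\,\delta_{(S^nF_i,\,S^n\tau_p\gamma_i)},\qquad p\le P,
\]
exist. The measures $\rho_p$ are invariant and have a common first marginal $\kappa\in\cK$. If $\lambda_p$ is the second marginal, then $\lambda=\El_{p\le P}\lambda_p$ belongs to $\cD_P$. By Lemma~\ref{l:cor},
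\begin{align*}
\lim_{i\to\infty}\El_{p\le P}\big|\El_{n\le N_i}F_i(n)\gamma_i(pn)\big|
&=\El_{p\le P}\Big|\int\omega_0\omega_0'\,d\rho_p\Big|\\
&\le\El_{p\le P}\cor(\kappa,\lambda_p)\le\cor(\kappa,\lambda)\le\eta_\cK(P).
\end{align*}
The theorem now follows from Lemma~\ref{l:move} and Proposition~\ref{p:eta}.
\end{proof}

\begin{Remark}\label{r:single}
For a single sequence $F:\N\to\D$, the limit points of $\Emp_N(F)$ are its logarithmic Furstenberg systems, and they form a compact set. If they are all admissible, then $\lim_P\limsup_N\Delta_{P,N}(F)=0$. This applies to $F(n)=f(T^nx)$, in any topological system, as soon as $x$ is generic for a totally ergodic measure of zero entropy and $f\in C(X)$ has zero mean for that measure.
\end{Remark}

\subsection{Proof of Theorem~\ref{ThB}}
We first record K\'atai's argument \cite{Ka} in our setting.

\begin{Lemma}\label{l:katai}
Let $F_i:\N\to\D$ and $N_i\to\infty$ satisfy $\lim_P\limsup_i\Delta_{P,N_i}(F_i)=0$. If $\bfu$ has few dilates, then $\El_{n\le N_i}F_i(n)\bfu(n)\to0$.
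\end{Lemma}

\begin{proof}
Fix $\eps>0$ and take $\cB$ as in \eqref{eq:few}. Inserting the weight $w_P$ and using \eqref{eq:TK} and \eqref{eq:dil}, we get
\[
\limsup_{i\to\infty}\big|\El_{n\le N_i}F_i(n)\bfu(n)\big|
\le L_P^{-1/2}+\limsup_{i\to\infty}\El_{p\le P}\big|\El_{n\le N_i}F_i(pn)\bfu(pn)\big|.
\]
By \eqref{eq:few}, the last term is at most
\[
\eps+|\cB|\limsup_{i\to\infty}\Delta_{P,N_i}(F_i)+O_{\bfu,\eps}(1/L_P).
\]
Let $P\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
We may assume that $|f|\le1$. Suppose that $f$ is orthogonal to the rational eigenfunctions of every ergodic measure. Let $\cK_f$ be the set of images of $T$-invariant probability measures under the continuous map $x\mapsto(f(T^jx))_{j\in\Z}$. This set is compact. The ergodic components of its elements are factors of ergodic measures of $T$, so its elements are admissible.

For any $x_i\in X$ and $N_i\to\infty$, the limit points of $\El_{n\le N_i}\delta_{T^nx_i}$ are $T$-invariant. Hence Theorem~\ref{t:main} applies to $F_i(n)=f(T^nx_i)$ with $\cK=\cK_f$. As $(x_i)$ and $(N_i)$ are arbitrary, \eqref{eq:crit} follows.

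Conversely, assume \eqref{eq:crit}. Let $\mu$ be ergodic, and let $g\circ T=\zeta g$ with $|g|=1$ and $\zeta$ a root of unity. By the ergodic theorem, for $\mu$-almost every $x$,
\[
\El_{n\le N}f(T^nx)\,\ov\zeta^{\,n}\longrightarrow g(x)\int f\,\ov g\,d\mu.
\]
The periodic sequence $(\ov\zeta^{\,n})$ has few dilates, so the limit is zero by Lemma~\ref{l:katai}. This half of the proof uses neither of the assumptions on $T$.
\end{proof}

\section{Examples and applications}

\subsection{Dilated orbits and typical short intervals}

\begin{proof}[Proof of Corollary~\ref{CorD}]
We may assume that $|f_j|\le1$ for all $j$. Fix $x$ and $p_1,\dots,p_{k-1}$, and take
\[
\beta(n)=f_0(T^nx)\prod_{j=1}^{k-1}f_j(T^{p_jn}x).
\]
On average over $p_k$, replacing $f_k$ by $\int f_k\,d\mu$ changes the inner average by at most $\Delta_{P,N}(F)$, where $F(n)=f_k(T^nx)-\int f_k\,d\mu$. This error is negligible by Theorem~\ref{ThB}. Repeat the step for $f_{k-1},\dots,f_1$. The remaining average $\El_{n\le N}f_0(T^nx)$ tends to $\int f_0\,d\mu$ uniformly in $x$.
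\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorE}]
We concatenate pieces of orbits and remove the absolute values with roots of unity, as in \cite{AKLR,GLR}. Assume that $|f|\le1$, and let $s_H(m)$ denote the supremum over $x$ in the statement. If the conclusion fails, there are $\eta>0$, $H_l\to\infty$ and $N_l$ with $\log N_l\ge lH_l^2$ such that $\El_{m\le N_l}s_{H_l}(m)\ge\eta$. For some residue $r_l$, we then have
\[
\El_{m\le N_l}\,H_l\,\one_{m\equiv r_l\,(H_l)}\,s_{H_l}(m)\ge\eta.
\]
For each positive $m\equiv r_l\pmod{H_l}$, choose $x_m\in X$ and $\xi_m\in C:=\{\pm1,\pm i\}$ with
\[
\operatorname{Re}\frac1{H_l}\sum_{0\le h<H_l}\xi_mf(T^hx_m)\bfu(m+h)\ge\frac{s_{H_l}(m)}{\sqrt2}.
\]
Put $F_l(m+h)=\xi_mf(T^hx_m)$ for $0\le h<H_l$, and $F_l=0$ before the first block. Replacing the weights $1/(m+h)$ by $1/m$ and completing the last block cause a total error $O(H_l^2)$. Therefore
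\begin{equation}\label{eq:corr}
\liminf_{l\to\infty}\ \operatorname{Re}\El_{n\le N_l}F_l(n)\bfu(n)\ge\eta/\sqrt2.
\end{equation}

The homeomorphism $T'=T\times\mathrm{Id}$ of $X\times C$ and the function $f'(x,\xi)=\xi f(x)$ satisfy the same assumptions as $T$ and $f$. The sequence $F_l$ lists the values of $f'$ along pieces of $T'$-orbits of length $H_l\to\infty$. So all limit points of $\Emp_{N_l}(F_l)$ lie in the compact set $\cK_{f'}$ of admissible measures. Theorem~\ref{t:main} and Lemma~\ref{l:katai} contradict \eqref{eq:corr}.
\end{proof}

\subsection{Uniquely ergodic models}
The following construction comes from \cite{ALR}.

\begin{Lemma}\label{l:model}
Let $(X,T)$ be uniquely ergodic, with invariant measure $\mu$. Let $y=(y_n)\in X^\Z$ be such that $\{n:y_{n+1}\ne Ty_n\}$ has zero upper Banach density. Then the shift on the orbit closure $Y$ of $y$ is a uniquely ergodic model of $(X,\mu,T)$. The zeroth coordinate gives the isomorphism.
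\end{Lemma}

\begin{proof}
The ergodic averages of the continuous function $z\mapsto\operatorname{dist}(z_1,Tz_0)$ tend to zero uniformly on the orbit of $y$, hence on $Y$. So every invariant measure on $Y$ is carried by the sequences $(T^nx)_{n\in\Z}$. Such a measure is determined by the law of $x$, which is $T$-invariant and thus equal to $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorC}]
One implication is contained in Theorem~\ref{ThB}. For the other, let $(X,\mu,T)$ be a uniquely ergodic model, which exists by the Jewett--Krieger theorem. If $\mu$ is not totally ergodic, then some continuous function of zero mean is not orthogonal to the rational eigenfunctions. By the second half of the proof of Theorem~\ref{ThB}, it fails the criterion.

Suppose now that the entropy is positive. We follow the idea used for this case in \cite{AKLR}. By Sinai's theorem, $\mu$ has a nontrivial two-valued independent process as a factor. Couple it, coordinate by coordinate and with positive correlation, to the uniform Bernoulli measure $\mathbb P$ on $\{\pm1\}^\Z$, and lift the coupling to a joining $\rho$ of $\mu$ and $\mathbb P$. By approximation, there is a continuous $f:X\to[-1,1]$ of zero mean with $c:=\int f\ot\omega_0\,d\rho>0$. For every $k$, it follows that
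\begin{equation}\label{eq:block}
\int\max_{x\in X}\frac1k\sum_{h=1}^kf(T^hx)\,\omega_h\ d\mathbb P(\omega)\ge c.
\end{equation}

By \cite{Fi}, there is a completely multiplicative $\bfu:\N\to\{\pm1\}$ which is normal. For each $k$, its consecutive disjoint blocks of length $k$ are equidistributed. We choose $0=N_0<N_1<\cdots$ inductively, with $N_k$ divisible by $k(k+1)$. Cut $(N_{k-1},N_k]$ into blocks of length $k$. On each block, let $(y_n)$ be a piece of a $T$-orbit which maximizes $\sum f(y_n)\bfu(n)$. By \eqref{eq:block}, we can take $N_k$ so large that
\[
\El_{n\le N_k}f(y_n)\bfu(n)\ge c/2.
\]
Extend $(y_n)$ to $n\le0$ as a $T$-orbit. Lemma~\ref{l:model} gives a uniquely ergodic model, and by Lemma~\ref{l:katai} the function $z\mapsto f(z_0)$ fails the criterion in it.
\end{proof}

\subsection{Ordinary averages and horocycle flows}
Let $X=\mathrm{PSL}_2(\R)/\Gamma$ be compact, with Haar probability measure $\mu$, and let
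\[
h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a_s=\begin{pmatrix}s^{1/2}&0\\0&s^{-1/2}\end{pmatrix},\qquad\text{so that }h_ta_s=a_sh_{t/s}.
\]
The horocycle flow is uniquely ergodic \cite{Fu} and mixing, and it has zero entropy. In particular, each $h_t$ with $t\ne0$ is uniquely ergodic. The graph of $a_{q/p}$ is a joining of $h_p$ and $h_q$, and this is the reason why AOP fails \cite{ALR}. We shall realize all these joinings at once, along one orbit of a model.

\begin{proof}[Proof of Proposition~\ref{PropF}]
\emph{The model.} Let $p_1<p_2<\cdots$ be the primes, and let $\|\cdot\|$ be the distance to the nearest integer. By Dirichlet's theorem, for each $k$ there are arbitrarily large integers $Q_k$ with
\[
\|Q_k\log p_j\|\le Q_k^{-1/k}\qquad(1\le j\le k).
\]
Put $M_k=\lfloor Q_k^{1+1/(2k)}\rfloor$ and $I_k=[M_k/k,\,p_kM_k]$. Take $Q_k$ so large that $Q_k^{1/(2k)}\ge k^2$ and $\min I_k>2\max I_{k-1}$. Fix $x_0\in X$, and for $n\in I_k$ define
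\[
\ell(n)=\lfloor Q_k\log(n/M_k)\rfloor,\qquad y_n=h_n\,a_{\exp(\ell(n)/Q_k)}\,x_0.
\]
For all other $n\in\Z$, put $y_n=h_nx_0$. Inside $I_k$, the points where $\ell$ jumps are at least $M_k/(kQ_k)-1$ apart, and this tends to infinity. Thus Lemma~\ref{l:model} applies to $T=h_1$ and gives a model $(Y,R)$.

\emph{The correlations.} Fix primes $p,q$ and $0<t<t'\le1$. Let $k$ be large, and write $Q=Q_k$, $M=M_k$. For $tM<n\le t'M$, both $pn$ and $qn$ lie in $I_k$. There is an integer $m$ such that
\[
Q\log(q/p)=m+\vartheta,\qquad|\vartheta|\le2Q^{-1/k}.
\]
Hence $\ell(qn)=\ell(pn)+m$ unless $\|Q\log(pn/M)\|\le2Q^{-1/k}$. The numbers $Q\log(pn/M)$ lie in an interval of length $O_t(Q)$, and they are at least $Q/M>4Q^{-1/k}$ apart. So there are only $O_t(Q)=o(M)$ exceptional $n$. For the other $n$,
\[
y_{qn}=a_{\exp(m/Q)}\,h_\delta\,y_{pn},\qquad
\delta=qne^{-m/Q}-pn=pn\,(e^{\vartheta/Q}-1).
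\]
Here $|\delta|\le4pQ^{-1/(2k)}\to0$ and $e^{m/Q}\to q/p$. Thus $\operatorname{dist}(y_{qn},a_{q/p}\,y_{pn})\to0$ uniformly in these $n$.

Choose a nonzero $\psi\in C(X)$ of zero mean with $|\psi|\le1$. Let $f(z)=\psi(z_0)$ and $F(n)=f(R^ny)=\psi(y_n)$. The points $y_{pn}$ form longer and longer pieces of orbits of the uniquely ergodic map $h_p$. We conclude that
\begin{equation}\label{eq:horo}
\lim_{k\to\infty}\frac1{M_k}\sum_{tM_k<n\le t'M_k}F(pn)\ov{F(qn)}=(t'-t)\int\psi\cdot\ov{\psi\circ a_{q/p}}\,d\mu.
\end{equation}

\emph{The coefficients.} Choose $b>1$ such that the integral in \eqref{eq:horo} has modulus at least $\|\psi\|_2^2/2$ whenever $b^{-1}\le q/p\le b$. Fix $P$ and let $N=M_k$. For each $j$ such that $(b^{j-1},b^j]$ contains a prime not exceeding $P$, pick one such prime $q_j$ and a sign $\epsilon_j$. Put
\[
\beta(n)=\epsilon_j\ov{F(q_jn)}\qquad\text{for }n\in J_j:=(Nb^{-j-1},Nb^{-j}],
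\]
and $\beta(n)=0$ elsewhere. If $p\le P$ lies in $(b^{j-1},b^j]$, then $J_j\subset(0,N/p]$. The mean of $|\sum_{n\le N/p}F(pn)\beta(n)|$ over all choices of signs is therefore at least
\[
\Big|\sum_{n\in J_j}F(pn)\ov{F(q_jn)}\Big|\ge\frac Np\big(c-o(1)\big),\qquad c:=\frac{b-1}{2b^2}\|\psi\|_2^2,
\]
by \eqref{eq:horo}. Multiply by $p/N$, average over $p\le P$, and keep the best choice of signs. Letting $k\to\infty$ proves the proposition.
\end{proof}

\appendix

\section{An entropy decrement inequality}

The argument below is due to Tao \cite{Ta}, and we follow the conditional version of Tao and Ter\"av\"ainen \cite{TT}. Its validity for general bounded sequences is noted in \cite{FH2}. We give the proof because we need a bound which does not depend on the process.

\begin{Lemma}\label{l:entropy}
Let $m$ be a probability measure on $\D^\Z\times\prod_{p\le P}\Z/p\Z$, invariant under $(\omega,r)\mapsto(S\omega,r+1)$. Let $\xi:\D\to\{1,\dots,s\}$ be Borel, and let $\Psi(\omega)=\psi(\xi(\omega_1),\dots,\xi(\omega_k))$ with $|\psi|\le1$. Then
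\[
\sum_{p\le P}\frac1p\Big|\int(p\,\one_{r_p=0}-1)\,\Psi(\tau_p\omega)\,dm\Big|^2\le4(k+1)\log s.
\]
\end{Lemma}

\begin{proof}
Write $\mathbf H$ for entropy and $\mathbf I$ for mutual information with respect to $m$. By invariance and the Chinese remainder theorem, the variables $r_p$ are independent and uniformly distributed. Put $X_j=\xi(\omega_j)$ and, for $l\ge1$,
\[
n_l=(k+1)2^l,\qquad U_l=(X_1,\dots,X_{n_l}),\qquad V_l=(r_p)_{p\le\min(P,2^l)}.
\]
Let $V_0$ be constant, and let $e_l=\mathbf H(U_l\mid V_{l-1})/n_l$, so that $0\le e_l\le\log s$.

The partition defined by $V_l$ is invariant. Splitting $U_{l+1}$ into two halves therefore gives $\mathbf H(U_{l+1}\mid V_l)\le2\mathbf H(U_l\mid V_l)$. Hence
\begin{equation}\label{eq:decr}
n_l(e_l-e_{l+1})\ge\mathbf I(U_l;V_l\mid V_{l-1})\ge\sum_{\substack{2^{l-1}<p\le2^l\\p\le P}}\mathbf I(U_l;r_p).
\end{equation}
The second inequality follows from the chain rule and the independence of the $r_p$.

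Fix a prime $p$ from this sum, and let $\delta_p$ be the integral in the statement. For $r\in\Z/p\Z$, let $j(r)\in\{1,\dots,p\}$ be determined by $r+j(r)\equiv0\pmod p$, and put
\[
G(U_l,r)=\psi\big(X_{j(r)+p},X_{j(r)+2p},\dots,X_{j(r)+kp}\big).
\]
This is well defined, since $j(r)+kp\le n_l$. By invariance,
\[
\E\,G(U_l,r_p)=\sum_{j=1}^p\E\,\one_{r_p+j=0}\,\psi(X_{j+p},\dots,X_{j+kp})=\int p\,\one_{r_p=0}\,\Psi(\tau_p\omega)\,dm.
\]
If $r'$ is uniform on $\Z/p\Z$ and independent of $U_l$, then $\E\,G(U_l,r')=\int\Psi(\tau_p\omega)\,dm$. Pinsker's inequality gives $|\delta_p|^2\le2\mathbf I(U_l;r_p)$. As $1/p\le2(k+1)/n_l$, we deduce from \eqref{eq:decr} that
\[
\sum_{p\le P}\frac{|\delta_p|^2}p\le4(k+1)\sum_{l\ge1}(e_l-e_{l+1})\le4(k+1)\log s.\qedhere
\]
\end{proof}

\end{document}
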